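# Square-root cancellation in the arithmetic algebraic regularity lemma, for dense and sparse sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillay and Stonestrom proved that a definable subset of a group definable in $\mathbf F_q$ is $O(q^{-1/2})$-quasirandom on the cosets of a definable normal subgroup of bounded index, with Fourier coefficients $O(q^{-1/8})$. We improve these bounds to $O(q^{-1})$ and $O(q^{-1/2})$, which are optimal. We deduce this from a regularity lemma with the same saving for definable sets of any dimension. We also prove an explicit Weil bound for arbitrary unitary representations, and we show that Tao's algebraic regularity lemma holds with exponent $1/2$.

## 1. Introduction

*Definable* means definable with parameters in the language of rings. A set or group has *complexity at most $M$* if its defining formulas have length and number of variables at most $M$.

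Functions on a finite group $G$ are multiplied by convolution, with identity $1$. We write $a^*(g)=\overline{a(g^{-1})}$, $\pi(a)=\sum_g a(g)\pi(g)$ and $\mu_X=1_X/|X|$. Let $\|a\|$ be the operator norm of the matrix $(a(xy^{-1}))_{x,y\in G}$. Equivalently,
$$\|a\|=\max_\pi\|\pi(a)\|$$
over the irreducible unitary representations $\pi$. This norm is at most $\|a\|_1$ and does not change when $G$ is enlarged.

A bipartite graph $(X,Y,E)$ of density $\delta$ is *$\varepsilon$-quasirandom* if its adjacency matrix satisfies $\operatorname{tr}(EE^*)^2\le(\delta^4+\varepsilon)|X|^2|Y|^2$.

### Previous results

Tao [T1, Lemma 5] proved that a definable bipartite graph over $\mathbf F_q$ has a bounded definable partition in which every pair has discrepancy $O(q^{-1/4})$. Pillay and Starchenko [PSta], and independently Hrushovski, removed his assumption of large characteristic. Chevalier and Levi [CL] treated hypergraphs. Tao suggested that the correct exponent might be $1/2$ [T1, Example 7].

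Pillay and Stonestrom [PS] proved the version for groups. For $D\subseteq G$ of bounded complexity, they find a definable normal subgroup $H$ of bounded index and complexity with two properties:

- for all cosets $X,Y$ of $H$, the graph $(X,Y,xy^{-1}\in D)$ is $O(q^{-1/2})$-quasirandom;
- the nontrivial Fourier coefficients of $1_{H\cap Dg}$ on $H$ are $O(q^{-1/8})$.

These are the best general bounds I know of. A Fourier bound $O(q^{-1/2})$ was known in special cases. Kowalski's character sum estimates [Ko] give it for the additive group of a prime field. Gowers [Go] gives it for groups whose nontrivial representations have dimension $\gg q$. The theorem of [PS] says nothing when $\dim D<\dim G$, as its authors point out.

### New results

**Theorem A (optimal exponents).** For every $M$ there is $C$ with the following property. Let $G$ be a group and $D\subseteq G$ a subset, both definable in $\mathbf F_q$ with complexity at most $M$. Then there is a definable normal subgroup $H\le G$, of index and complexity at most $C$, such that
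$$\|1_D-1_D\,\mu_H\|\le Cq^{-1/2}|G|.$$
Moreover:

1. for all cosets $X,Y$ of $H$, the graph $(X,Y,xy^{-1}\in D)$ is $Cq^{-1}$-quasirandom;
2. for all $g\in G$ and all nontrivial irreducible unitary representations $\pi$ of $H$,
$$\Big\|\frac1{|H|}\sum_{h\in H\cap Dg}\pi(h^{-1})\Big\|\le Cq^{-1/2}.$$

Theorem A follows from the next result, in which the error is measured against $|D|$ instead of $|G|$.

**Theorem B (sparse regularity).** For every $M$ there is $C$ with the following property. Let $G$ and $D$ be as in Theorem A. Then $D$ can be partitioned into at most $C$ nonempty sets $D_i$, each contained in a coset $g_iH_i$ of a subgroup $H_i\le G$, such that $D_i$ and $H_i$ are definable of complexity at most $C$ and
$$\|\mu_{D_i}-\mu_{g_iH_i}\|\le Cq^{-1/2}.$$

There is no exceptional piece. For the points of a smooth geometrically irreducible variety no partition is needed, and the constant is explicit.

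**Theorem C (a non-abelian Weil bound).** Let $V\subseteq\mathbb A^a$ be a smooth, geometrically irreducible variety over $\mathbf F_q$, cut out by $r$ polynomials of degree at most $d$. Let $f:V\to\mathrm{GL}_m$ be a morphism whose entries are polynomials over $\mathbf F_q$ of degree at most $d$. Let $H$ be the group generated by the elements $f(u)^{-1}f(v)$ with $u,v\in V(\mathbf F_q)$.

Let $\pi$ be a unitary representation of any subgroup of $\mathrm{GL}_m(\mathbf F_q)$ containing $f(V(\mathbf F_q))$, and let $P$ be the orthogonal projection onto its $H$-fixed vectors. Then
$$\Big\|\sum_{v\in V(\mathbf F_q)}\pi(f(v))\,(1-P)\Big\|\le (d+3)^{2m^2+a+r}\,q^{\dim V-1/2}.$$

For example, let $f:\mathbb A^1\to \mathrm{GL}_m$ be any polynomial curve with $f(0)=1$. The elements $f(t)^{\pm1}$ define a $2q$-regular Cayley multigraph on the group they generate. All its nontrivial eigenvalues are $O_{m,d}(\sqrt q)$, which is the Ramanujan bound up to a constant.

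**Theorem D (Tao's lemma with exponent $1/2$).** For every $M$ there is $C$ with the following property. Let $X,Y\neq\emptyset$ and $E\subseteq X\times Y$ be definable in $\mathbf F_q$ with complexity at most $M$. Then $X$ and $Y$ have partitions into definable sets $X_i$, $Y_j$ of complexity at most $C$, with $|X_i|\ge|X|/C$ and $|Y_j|\ge |Y|/C$, such that for all $S\subseteq X_i$ and $T\subseteq Y_j$,
$$\big||E\cap(S\times T)|-\delta_{ij}|S||T|\big|\le Cq^{-1/2}\big(|S||T||X_i||Y_j|\big)^{1/2}.$$
Here $\delta_{ij}$ is the density of $E$ on $X_i\times Y_j$.

As in [T1] and [PS], the constants in Theorems A, B and D are not explicit.

**All the exponents are optimal.** Let $D$ be the set of nonzero squares in $G=(\mathbf F_p,+)$, with $p$ a large prime.

- In Theorem A we must have $H=G$. By Gauss sums, every nontrivial Fourier coefficient has modulus $(\frac12+o(1))p^{-1/2}$. The best quasirandomness parameter is the sum of their fourth powers, which is $(\frac1{16}+o(1))p^{-1}$.
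- In Theorem B some piece has $2\le|D_i|\le p/2$. Then $H_i=G$, and Parseval's identity gives $\|\mu_{D_i}-\mu_G\|\ge p^{-1/2}$.
- Gauss sums are instances of Theorem C.
- For Theorem D take the Paley graph, with $S$ a typical single vertex and $T$ its neighbourhood in $Y_j$.

### Method

The main new tool is Theorem 2.2. It says that, for a matrix of point counts, *any* saving in operator norm over the extensions $\mathbf F_{q^n}$ forces a saving of $q^{1/2}$ over $\mathbf F_q$. Every even moment of the singular values is a sum of squares, so it grows like an integer power of $q^n$. Hence each successive moment gains a full factor of $q$. The constants grow only exponentially with the order of the moment, so we can let that order tend to infinity.

The use of high even powers and of field extensions is inspired by the proofs of the Weil conjectures. After Theorem 2.2, only qualitative mixing statements remain to be proved.

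## 2. The square-root principle

Fix $q$ and write $F_n=\mathbf F_{q^n}$. In this section a variety is any separated scheme of finite type over $F_1$.

An *exponential polynomial* is a sequence $u(n)=\sum_\alpha c_\alpha\alpha^n$, with finitely many distinct nonzero $\alpha\in\mathbb C$. Its *height* $\operatorname{ht}(u)=\sum|c_\alpha|$ is subadditive and submultiplicative. A sequence $u$ has *order $w$* if
$$0<\limsup_{n}|u(n)|q^{-nw}<\infty.$$

Suppose $u\ne0$ is an exponential polynomial, and let $\rho$ be the largest $|\alpha|$ with $c_\alpha\neq0$. The Cesàro means of $|u(n)|^2\rho^{-2n}$ tend to $\sum_{|\alpha|=\rho}|c_\alpha|^2>0$. So if $u$ has order $w$, then $\rho=q^w$ and
$$|u(1)|\le \operatorname{ht}(u)\,q^w. \tag{1}$$

Let $Z\subseteq\mathbb A^N$ be cut out by $r$ equations of degree at most $d$. Katz [Ka, Theorem 12] bounds the sum of its compactly supported Betti numbers by $3(d+2)^{N+r}$; see also [WZ]. By the trace formula, $n\mapsto|Z(F_n)|$ is therefore an exponential polynomial with
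$$\operatorname{ht}\big(|Z(F_n)|\big)\le 3(d+2)^{N+r}. \tag{2}$$

A *counting function* on a variety $X$ is a function $t(n,x)$, defined for $n\ge1$ and $x\in X(F_n)$, that is a finite complex linear combination of functions
$$\zeta^n\,\big|\{z\in Z(F_n):\phi(z)=x\}\big|.$$
Here $\phi:Z\to X$ is a morphism of varieties and $\zeta$ is a root of unity. Counting functions are closed under products, complex conjugation, pullback, and summation over the fibres of a morphism.

The next lemma is a form of the standard orthogonality relations for trace functions.

**Lemma 2.1.** If $t$ is a counting function on $X$, then $S(n)=\sum_{x\in X(F_n)}|t(n,x)|^2$ either vanishes identically or has integer order.

*Proof.* Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. The sheaves $R^i\phi_!\overline{\mathbb Q}_\ell$ are mixed [De, 3.3.1], and the factor $\zeta^n$ is a twist of weight zero. By the trace formula, $t$ is thus a linear combination of trace functions of constructible sheaves, each pointwise pure of integer weight.

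Partition $X$ into smooth connected locally closed subvarieties on which these sheaves are lisse. The strata contribute nonnegatively to $S$, so we may assume that $X$ is a single stratum, of dimension $d$.

Pass to composition factors and collect terms. This gives $t=\sum_i c_it_i$, where $c_i\ne0$ and the $t_i$ are the trace functions of pairwise non-isomorphic irreducible lisse sheaves $\mathcal L_i$ on $X$, each pure of integer weight. If the sum is empty, then $S=0$. Otherwise let $w$ be the largest weight. The terms of weight $w$ are pointwise $O(q^{nw/2})$, and the others are $O(q^{n(w-1)/2})$. Hence
$$q^{-n(w+d)}S(n)=\sum_{i,j}c_i\overline{c_j}\;q^{-n(w+d)}\sum_{x\in X(F_n)} t_i(n,x)\overline{t_j(n,x)}+o(1),$$
where $i,j$ run over the indices of weight $w$.

For such $i,j$, the function $q^{-nw}t_i\overline{t_j}$ is the trace function of $\mathcal L_i\otimes\mathcal L_j^\vee$, which is pure of weight zero. Apply the trace formula to this sheaf. By [De, 3.3.1], the cohomology in degrees below $2d$ contributes $O(q^{n(d-1/2)})$. By Poincaré duality, $H_c^{2d}(X_{\overline{F}_1},\mathcal L_i\otimes\mathcal L_j^\vee)(d)$ is dual to $\operatorname{Hom}_{X_{\overline{F}_1}}(\mathcal L_i,\mathcal L_j)$. Therefore
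$$q^{-n(w+d)}\sum_x t_i(n,x)\overline{t_j(n,x)}=\sum_\beta\beta^{-n}+o(1),$$
where $\beta$ runs over the Frobenius eigenvalues on this Hom space, with multiplicity.

These eigenvalues have modulus $1$, by purity. The value $1$ occurs exactly when there is a nonzero morphism $\mathcal L_i\to\mathcal L_j$ over $X$, that is, when $i=j$. So the bounded sequence $q^{-n(w+d)}S(n)$ has Cesàro limit $\sum_i m_i|c_i|^2$ with all $m_i\ge1$. Thus $S$ has order $w+d$. ∎

**Theorem 2.2.** For $x,y\in F_n^a$ let
$$A_n(x,y)=\sum_{i=1}^l c_i\,\big|\{z\in F_n^b:P_i(x,y,z)=0\}\big|,$$
where $c_i\in\mathbb R$ and each $P_i$ is a system of $r$ polynomials over $F_1$ of degree at most $d$. Put
$$B=\Big(\sum_i|c_i|\Big)(d+2)^{a+b+r}.$$
Let $\lambda_n=|Y(F_n)|$ for some variety $Y$, possibly empty. Let $\sigma_n$ be the largest singular value of $A_n$ different from $\lambda_n$, or $0$ if there is none.

Suppose that, for some integers $j$ and $N\ge1$, we have $\sigma_n=o(q^{nj/2})$ as $n\to\infty$ with $n\equiv1\pmod N$. Then
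$$\sigma_1\le B\,q^{(j-1)/2}.$$

When $Y$ is empty, $\sigma_n=\|A_n\|$.

*Proof.* Assume $\sigma_1>0$. The indicator function of $n\equiv 1\pmod N$ is $\epsilon(n)=N^{-1}\sum_{\zeta^N=1}\zeta^{n-1}$, which has height $1$. For $k\ge1$ put
$$u_k(n)=\epsilon(n)\sum_s s^{2k}(\lambda_n^2-s^2)^2,$$
where $s$ runs over the singular values of $A_n$ with multiplicity. This is the sum of the squares of the entries of the matrix
$$\epsilon(n)\,\underbrace{\cdots A_nA_n^*A_n}_{k\text{ factors}}\,(\lambda_n^2I-A_n^*A_n).$$
These entries form a counting function on $\mathbb A^{2a}$, and $u_k(1)>0$. By Lemma 2.1, $u_k$ has an integer order $w_k$.

We have $u_{k+1}(n)\le\sigma_n^2u_k(n)=o(q^{n(w_k+j)})$, so $w_{k+1}<w_k+j$. Both sides are integers, so $w_{k+1}\le w_k+j-1$. Thus
$$w_k\le w_1+(k-1)(j-1).$$

Next expand $\tau_k(n)=\operatorname{tr}(A_n^*A_n)^k$ as a sum over closed walks. It is the sum over $i_1,\dots,i_{2k}$ of $c_{i_1}\cdots c_{i_{2k}}$ times the number of solutions of a system of $2kr$ equations of degree at most $d$ in $2k(a+b)$ variables. By (2), $\operatorname{ht}(\tau_k)\le3B^{2k}$. Since
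$$u_k=\epsilon\cdot(\lambda^4\tau_k-2\lambda^2\tau_{k+1}+\tau_{k+2}),$$
we get $\operatorname{ht}(u_k)\le C_0B^{2k}$ with $C_0$ independent of $k$. Now (1) gives
$$\sigma_1^{2k}(\lambda_1^2-\sigma_1^2)^2\le u_k(1)\le C_0B^{2k}q^{w_1+(k-1)(j-1)}.$$
The factor $(\lambda_1^2-\sigma_1^2)^2$ is nonzero. Take $2k$-th roots and let $k\to\infty$. ∎

## 3. Definable matrices, and the proof of Theorem D

We use two standard results.

**(F1)** [CDM, Main Theorem]. For each formula $\varphi(x,y)$ there is a finite set of pairs $(d,c)\in\mathbb N\times\mathbb Q_{>0}$ such that every nonempty set $\varphi(\mathbf F_q,b)$ has size $cq^d+O(q^{d-1/2})$ for one of these pairs. The pair attached to $b$ is specified by formulas in $b$ that do not depend on $q$. We call $d$ the *dimension* and $c$ the *measure* of the set. The empty set has dimension $-\infty$.

**(F2)** [Ki]. Every formula $\varphi(x)$ is equivalent, in all sufficiently large finite fields, to a Boolean combination of formulas $\exists t\,P(x,t)=0$ with $P\in\mathbb Z[x,t]$.

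Let $S_b\subseteq T_b\ne\emptyset$ be uniformly definable sets. By (F1), the density $|S_b|/|T_b|$ equals $\gamma(b)+O(q^{-1/2})$, where $\gamma$ takes finitely many values and has uniformly definable level sets. The same holds for any fixed polynomial in such densities. We call $\gamma(b)$ the *main term*.

**Proposition 3.1.** Fix finitely many formulas $\varphi_i(x,y,z,b)$ and rationals $c_i$. For a finite field $F$ and a parameter tuple $b$ in $F$, define the matrix
$$A_{F,b}(x,y)=\sum_ic_i\,\big|\{z:F\models\varphi_i(x,y,z,b)\}\big|.$$
Let $\theta(b)$ be a formula and $j$ an integer. Suppose that $\|A_{F,b}\|=o(|F|^{j/2})$ as $|F|\to\infty$, uniformly over pairs with $F\models\theta(b)$. Then $\|A_{F,b}\|=O(|F|^{(j-1)/2})$ uniformly over these pairs.

*Proof.* We may discard finitely many fields, so that (F2) applies to $\theta$ and to all the $\varphi_i$. Let $e$ bound the degrees in $t$ of the polynomials that occur.

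We first express $A_{F,b}$ by point counts, as in [CDM] and [Ko]. For one of the polynomials $P(u,t)$, let $R(u)$ be its number of roots $t\in F$. Let $Z(u)$ be $1$ if all coefficients of $P(u,\cdot)$ vanish, and $0$ otherwise. The indicator function of $\exists t\,P(u,t)=0$ is
$$1-(1-Z(u))\prod_{i=1}^e\Big(1-\frac{R(u)}i\Big).$$
Both $R$ and $Z$ count solutions of polynomial systems, and so does any product of such functions. Add dummy variables, constrained to be zero, and trivial equations where needed. Then $A_{F,b}$ has the form required in Theorem 2.2. The same expression is valid in every extension of $F$, and $B$ does not depend on $F$ or $b$.

Now suppose $F=\mathbf F_q\models\theta(b)$ and $n\equiv1\pmod{e!}$. A polynomial over $\mathbf F_q$ of degree at most $e$ has a root in $\mathbf F_{q^n}$ if and only if it has one in $\mathbf F_q$. Hence $\mathbf F_{q^n}\models\theta(b)$. So the hypothesis of Theorem 2.2 holds with $N=e!$ and $Y=\emptyset$, and $\|A_{F,b}\|\le Bq^{(j-1)/2}$. ∎

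**Proof of Theorem D.** The algebraic regularity lemma [T1, PSta] gives partitions with all the stated properties, except that the error term is $O(q^{-1/4}|X_i||Y_j|)$. We show that the same partitions work. We may assume that $q$ is large.

Rename one pair of parts $(X,Y)$, with edge set $E$ and density $\delta$. There are finitely many possibilities for the defining formulas and the dimensions, so we may fix them. Put $R=1_E-\delta$ on $X\times Y$ and
$$\tau=\frac{\operatorname{tr}(RR^*)^2}{|X|^2|Y|^2}=\mathbb E_{x,x',y,y'}\,R(x,y)R(x,y')R(x',y)R(x',y').$$
For fixed $x',y'$, this averages $R(x,y)$ against a product of a bounded function of $x$ and a bounded function of $y$. So the known discrepancy bound gives $\tau=O(q^{-1/4})$. Since $\tau$ is a polynomial in definable densities, its main term must be zero. (This use of the main term comes from [PS, §5].)

Let $\theta(b)$ say that $X,Y$ have the given dimensions, that $E\subseteq X\times Y$, and that the main term of $\tau$ is zero. Whenever $\theta(b)$ holds in a finite field,
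$$\|R\|\le\tau^{1/4}(|X||Y|)^{1/2}=o\big((|X||Y|)^{1/2}\big).$$
Apply Proposition 3.1 to $A=|X||Y|\,1_E-|E|\,1_{X\times Y}=|X||Y|R$, with $j=3(\dim X+\dim Y)$. We obtain $\|R\|=O(q^{-1/2}(|X||Y|)^{1/2})$. Testing $R$ against $1_S$ and $1_T$ proves the theorem. ∎

## 4. Qualitative mixing

Let $\mathbb F$ be an infinite ultraproduct of finite fields. It is a perfect field. A definable object over $\mathbb F$ is represented by a sequence of uniformly definable objects over the finite fields. Cardinalities, measures and norms refer to these finite objects, and $O(\cdot)$ and $o(\cdot)$ are taken along the ultrafilter. We use two more standard results.

**(F3)** [CDM]. The dimension of a definable set over $\mathbb F$ equals the dimension of its Zariski closure. Every definable set is a finite union of coordinate projections of sets $W(\mathbb F)$, where $W$ is an affine algebraic set and the projection has bounded fibres on $W(\mathbb F)$. By the Lang–Weil estimate, a geometrically irreducible variety over $\mathbb F$ has Zariski dense $\mathbb F$-points.

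**(F4)** [HP, Theorem C]. A group $G$ definable in $\mathbb F$ is definably virtually isogenous to the $\mathbb F$-points of an algebraic group. In particular, there are a definable subgroup $G_0$ of finite index, an algebraic group $\mathbf G$ over $\mathbb F$, and a definable homomorphism $\phi:G_0\to\mathbf G(\mathbb F)$ with finite kernel.

A *step density* on a definable group $K$ is a finite linear combination, with constant real coefficients, of functions $1_S/|K|$ with $S\subseteq K$ definable.

The first lemma is a qualitative form of the theorem of [PS]. We give a short spectral proof, in the spirit of [T2].

**Lemma 4.1.** If $\psi$ is a step density on $K$, there is a definable normal subgroup $N$ of finite index with $\|\psi(1-\mu_N)\|=o(1)$.

*Proof.* By intersecting subgroups we may assume $\psi=1_S/|K|$. In the regular representation, $\psi$ has operator norm and Hilbert–Schmidt norm at most $1$.

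Let $\Delta(h)$ be the Schatten $4$-norm of $1_{\{h\}}\psi-\psi$, where the Schatten $4$-norm of $a$ is $(\operatorname{tr}(a^*a)^2)^{1/4}$. Then $\Delta(gh)\le\Delta(g)+\Delta(h)$ and $\Delta(h^{-1})=\Delta(h)$. Also $\Delta(h)^4$ is a signed sum of sixteen densities of subsets of $K^4$, definable uniformly in $h$.

Let $N_0$ be the definable set of $h$ for which the main term of $\Delta(h)^4$ vanishes. Then $\Delta=o(1)$ uniformly on $N_0$, while $\Delta>\eta$ off $N_0$ for some constant $\eta>0$. Hence $N_0$ is a subgroup.

Fix $0<\varepsilon<\eta^2/4$. Let $\rho$ be the direct sum of the irreducible representations $\pi$ with $\|\pi(\psi)\|>\varepsilon$. By Parseval's identity, $\dim\rho\le\varepsilon^{-2}$. Unitary groups are compact, so any list of more than $C(\varepsilon)$ elements of $K$ has two entries $g,h$ with $\|\rho(g)-\rho(h)\|\le\varepsilon$. Then $1_{\{g\}}\psi-1_{\{h\}}\psi$ has operator norm at most $2\varepsilon$ and Hilbert–Schmidt norm at most $2$. So $\Delta(g^{-1}h)^2\le4\varepsilon<\eta^2$, and $g^{-1}h\in N_0$.

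Thus $N_0$ has finite index. Its normal core $N$ is definable, $\mu_N$ is central, and
$$\|\psi-\mu_N\psi\|\le\max_{h\in N}\Delta(h)=o(1).\qquad∎$$

Let $f:X\to G$ be a definable map from a nonempty definable set to a definable group. Put $\mu=f_*\mu_X$ and $\nu=\mu^*\mu$. Then $\nu^e$ is the image of the uniform measure on $X^{2e}$ under
$$\Pi_e(x_1,\dots,x_{2e})=f(x_1)^{-1}f(x_2)\cdots f(x_{2e-1})^{-1}f(x_{2e}).$$
We say that $f$ *spreads over* a definable subgroup $K$ if $f(X)^{-1}f(X)\subseteq K$ and there is $e\ge1$ such that $\nu^e(Z)=o(1)$ for every definable $Z\subseteq K$ with $\dim Z<\dim K$. A set $D\subseteq G$ spreads over $K$ if its inclusion map does. We write $\nu_D=\mu_D^*\mu_D$.

**Lemma 4.2.** Suppose $f$ spreads over $K$, with $e$ as above. Then:

(a) $\|\nu^e-\psi\|_1=o(1)$ for some step density $\psi$ on $K$;

(b) $\|\mu(1-\mu_N)\|=o(1)$ for some definable normal subgroup $N$ of finite index in $K$.

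*Proof.* By (F1), partition $K$ into finitely many definable sets on which the fibres of $\Pi_e$ are empty or have constant dimension and measure. The parts of dimension below $\dim K$ carry mass $o(1)$. On each other part, $|K|\nu^e$ converges uniformly to a constant, which is finite because $\nu^e$ has mass $1$. This proves (a).

Apply Lemma 4.1 to $\psi$. The element $\nu$ is positive and commutes with the projection $\mu_N$. Hence
$$\|\mu(1-\mu_N)\|^{2e}=\|\nu^e(1-\mu_N)\|=o(1).\qquad∎$$

Spreading comes from the following classical observation.

**(∗)** Let $f:V\to\mathbf G$ be a morphism from a geometrically irreducible variety to an algebraic group, over a perfect field. The closures of the sets $\Pi_e(V^{2e})$ form an increasing chain of irreducible closed sets, so they stabilize. The limit $L$ is closed under products and inverses, so it is a connected algebraic subgroup, defined over the same field. For large $e$ the map $\Pi_e:V^{2e}\to L$ is dominant. The preimage of any proper closed subset of $L$ then has dimension less than $2e\dim V$.

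**Lemma 4.3.** Every definable $D\subseteq G$ is a finite disjoint union of nonempty definable sets, each of which spreads over a definable subgroup.

*Proof.* Spreading is invariant under left translation. After splitting $D$ along the left cosets of the group $G_0$ from (F4), we may assume $D\subseteq G_0$.

Let $V_1,\dots,V_l$ be the geometric irreducible components of the Zariski closure of $\phi(D)$. Each is the closure of a set of $\mathbb F$-points, so it is defined over $\mathbb F$. Partition $D$ according to the least $i$ with $\phi(x)\in V_i$. The image of the $i$-th part is dense in $V_i$. So we may assume that $\phi(D)$ is dense in a geometrically irreducible variety $V$. Then $\dim D=\dim V$.

Apply (∗) to the inclusion of $V$, and put $K=\phi^{-1}(L(\mathbb F))$. Then $D^{-1}D\subseteq K$ and $\dim K\le\dim L$. If $Z\subseteq K$ is definable with $\dim Z<\dim K$, then $\phi(Z)$ lies in a proper closed subset of $L$. Since $\ker\phi$ is finite, the tuples in $D^{2e}$ that $\Pi_e$ sends into $Z$ form a set of dimension less than $2e\dim D$. Hence $\nu_D^e(Z)=o(1)$. ∎

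**Proposition 4.4.** Every definable $D\subseteq G$ is a finite disjoint union of nonempty definable sets $D_i$, for which there are definable subgroups $H_i\supseteq D_i^{-1}D_i$ and integers $k_i\ge1$ with
$$\|\nu_{D_i}^{k_i}-\mu_{H_i}\|_1=o(1).$$

*Proof.* We use induction on $\dim D$; the empty set needs no argument. By Lemma 4.3 we may assume that $D$ spreads over $K$. After a left translation, $D\subseteq K$.

Take $N$ from Lemma 4.2(b), and split $D$ into the finitely many sets $D'=D\cap gN$. Those of smaller dimension than $D$ are handled by induction. So suppose $\dim D'=\dim D$, which gives $|D|=O(|D'|)$.

For any function $a$ on $K$, the restriction of $a$ to $gN$ has norm at most $\|a\|$. Indeed, its norm is that of the submatrix $(a(xy^{-1}))_{x\in gN,\,y\in N}$. The restriction of $\mu_D(1-\mu_N)$ to $gN$ is
$$\frac{|D'|}{|D|}(\mu_{D'}-\mu_{gN}).$$
Hence $\|\nu_{D'}-\mu_N\|=\|\mu_{D'}-\mu_{gN}\|^2=o(1)$.

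Since $\mu_{D'}=O(\mu_D)$ pointwise and $\dim N=\dim K$, the set $D'$ spreads over $N$. By Lemma 4.2(a), $\nu_{D'}^e$ is within $o(1)$ in $\ell^1$ of a step density $\psi$ on $N$. We have $\|\psi\|_2=O(|N|^{-1/2})$. By Cauchy–Schwarz,
$$\|\nu_{D'}^{e+1}-\mu_N\|_1=\|(\nu_{D'}-\mu_N)\nu_{D'}^e\|_1\le|N|^{1/2}\,\|\nu_{D'}-\mu_N\|\,\|\psi\|_2+o(1)=o(1).$$
So $D'$ is a piece of the required kind, with subgroup $N$. ∎

## 5. Proofs of Theorems B and A

**Proof of Theorem B.** Suppose the theorem fails for some $M$. For each $s\in\mathbb N$ choose a counterexample to the statement with $C=s$. The field sizes tend to infinity, because over a field of bounded size we can partition $D$ into singletons and use the trivial subgroup. Pass to a subsequence on which the defining formulas are constant, take an ultraproduct, and apply Proposition 4.4.

Fix one piece and call its data $D,H,k$. The set $DH$ is a single left coset of $H$. We claim that
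$$\|\mu_D-\mu_{DH}\|=O(q^{-1/2}). \tag{3}$$
Given (3) for every piece, Łoś's theorem gives the required partition for almost all $s$, with a constant independent of $s$. This is a contradiction.

To prove (3), we express mixing by a first-order formula. Let $(d,\alpha)$ and $(h,\beta)$ be the dimensions and measures of $D$ and $H$. Call $x\in H$ *good* if the fibre of $\Pi_k:D^{2k}\to H$ over $x$ has dimension $2kd-h$ and measure $\alpha^{2k}/\beta$, and *bad* otherwise.

By (F1), goodness is definable. On good points $|H|\nu_D^k=1+O(q^{-1/2})$, and on bad points $|H|\nu_D^k$ is bounded away from $1$. Since $\|\nu_D^k-\mu_H\|_1=o(1)$, the bad set has dimension less than $h$.

Let $b$ be the tuple of all parameters involved. Let $\theta(b)$ state that:

- the given formulas define a group $G$, a subgroup $H$, and a set $D\subseteq G$ with $D^{-1}D\subseteq H$;
- $D$ and $H$ have dimensions and measures $(d,\alpha)$ and $(h,\beta)$;
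- the bad set has dimension less than $h$.

This formula holds for almost all $s$.

Conversely, suppose $\theta(b)$ holds in an arbitrary finite field $\mathbf F_q$. Then $\nu_D^k=(1+O(q^{-1/2}))/|H|$ outside a proportion $O(q^{-1})$ of $H$. Both $\nu_D^k$ and $\mu_H$ are probability measures, so $\|\nu_D^k-\mu_H\|_1=O(q^{-1/2})$. Since $(\mu_D-\mu_{DH})^*(\mu_D-\mu_{DH})=\nu_D-\mu_H$, we get
$$\|\mu_D-\mu_{DH}\|^{2k}=\|\nu_D^k-\mu_H\|=O(q^{-1/2}).$$

Now consider the matrix
$$A(x,y)=|H|\,1_D(xy^{-1})-|D|\,1_{DH}(xy^{-1})\qquad(x,y\in G),$$
extended by zero outside $G\times G$. It has the form required in Proposition 3.1, and
$$\|A\|=|D||H|\,\|\mu_D-\mu_{DH}\|=o(q^{d+h})$$
uniformly when $\theta(b)$ holds. That proposition, with $j=2(d+h)$, gives (3). ∎

**Proof of Theorem A.** All implied constants depend only on $M$. Take $D_i$, $g_i$, $H_i$ from Theorem B. By (F1), each $H_i$ either has index $O(1)$ or has size $O(|G|/q)$.

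Let $H$ be the normal core of the intersection of the subgroups of the first kind, with $H=G$ if there are none. It is an intersection of boundedly many conjugates of these subgroups, so its index and complexity are bounded.

For a subgroup of the first kind, $\mu_{g_iH_i}(1-\mu_H)=0$, so $\|1_{D_i}(1-\mu_H)\|=O(q^{-1/2}|D_i|)$. For the second kind, $\|1_{D_i}(1-\mu_H)\|\le|D_i|=O(|G|/q)$. Summing over $i$ gives
$$\|1_D(1-\mu_H)\|=O(q^{-1/2}|G|).$$

Let $X,Y$ be cosets of $H$. Let $E$ be the adjacency matrix of $(X,Y,xy^{-1}\in D)$, let $\delta$ be its density, and let $J$ be the all-ones matrix. The $X\times Y$ block of the matrix of $1_D(1-\mu_H)$ is $R=E-\delta J$. Hence $\|R\|=O(q^{-1/2}|H|)$. The graph is regular on both sides, so $R$ has zero row and column sums. Therefore
$$\operatorname{tr}(EE^*)^2=\delta^4|H|^4+\operatorname{tr}(RR^*)^2\le\delta^4|H|^4+\|R\|^2|H|^2=(\delta^4+O(q^{-1}))|H|^4.$$
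This proves part 1.

For part 2 take $X=H$ and $Y=gH$, and identify $Y$ with $H$ by $gy\mapsto y$. Then $E$ is the matrix of convolution by $1_{H\cap Dg}$ on $H$. So $\|\pi(1_{H\cap Dg})\|\le\|R\|$ for every nontrivial irreducible $\pi$. Take adjoints and divide by $|H|$. ∎

## 6. Proof of Theorem C

We may assume $V(\mathbf F_q)\neq\emptyset$. Write $F_n=\mathbf F_{q^n}$, $\lambda_n=|V(F_n)|$ and $\mu_n=f_*\mu_{V(F_n)}$. Singular values of a measure on a finite group are taken in the regular representation.

Let $\mu$ be a probability measure with support $S$, and let $\pi$ be unitary. By strict convexity,
$$\|\pi(\mu)\xi\|=\|\xi\|\iff \xi\text{ is fixed by }\langle S^{-1}S\rangle. \tag{4}$$
Let $s_n$ be the largest singular value of $\mu_n$ other than $1$, or $0$ if there is none. By (4), the left side in Theorem C is at most $\lambda_1s_1$.

For $m\times m$ matrices $x,y$ over $F_n$, put
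$$A_n(x,y)=|\{v\in V(F_n):x=f(v)y\}|.$$
This is the action of $\lambda_n\mu_n$ in a representation of $\mathrm{GL}_m(F_n)$ that contains the regular representation. So, in the notation of Theorem 2.2, $\sigma_n=\lambda_ns_n$. The defining system has $m^2+r$ equations of degree at most $d+1$, so $B=(d+3)^{2m^2+a+r}$. By Theorem 2.2 with $j=2\dim V$, it suffices to prove that $s_n\to0$.

Suppose not. Let $\mathbb F$ be the ultraproduct of the fields $F_n$ along a nonprincipal ultrafilter on which $s_n$ is bounded below. Left translation does not change singular values, so we may assume $1\in f(V(\mathbf F_q))$.

Take $L$ and $e$ from (∗), applied over $\mathbf F_q$, and put $K=L(\mathbb F)$. Then $f$ maps $V(\mathbb F)$ into $K$ and spreads over $K$. Lemma 4.2 gives a definable normal subgroup $N$ of finite index in $K$ with
$$\|\mu_n(1-\mu_N)\|=o(1). \tag{5}$$
Let $\bar\mu_n$ be the image of $\mu_n$ on the fixed finite group $Q=K/N$, and let $\bar\mu=\lim\bar\mu_n$.

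**Step 1: $\bar\mu_n$ and $\bar\mu$ have the same support for almost all $n$.** We use that definable sets are generically étale images; compare [WY].

Since $\dim N=\dim L$, (F3) gives a geometrically irreducible variety $W_0$ over $\mathbb F$ and a dominant, generically finite morphism $W_0\to L$ that sends $W_0(\mathbb F)$ into $N$. To obtain it, take a component dominating $L$ of the Zariski closure of one of the sets $W(\mathbb F)$ in (F3).

Factor the extension of function fields into its separable and purely inseparable parts. After shrinking, this gives maps $W_0\to W_1\xrightarrow{\ \omega\ }L$. The first is finite, surjective and purely inseparable, and $\omega$ is étale. Since $\mathbb F$ is perfect, the first map is bijective on $\mathbb F$-points. So $W_1(\mathbb F)\ne\emptyset$ and $\omega(W_1(\mathbb F))\subseteq N$. After translating $\omega$ by an element of $N$, we have $\omega(w_0)=1$ for some $w_0\in W_1(\mathbb F)$.

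Fix $v_0\in V(\mathbb F)$. The fibre product
$$\{(v,w)\in V\times W_1:f(v)=f(v_0)\omega(w)\}$$
is étale over $V$, hence smooth. It contains the rational point $(v_0,w_0)$. Its connected component through this point is therefore geometrically irreducible, and so has dense $\mathbb F$-points. This component dominates $V$.

Hence $\{v\in V(\mathbb F):f(v)\in f(v_0)N\}$ has dimension $\dim V$, and $\bar\mu(f(v_0)N)>0$. So every coset of $N$ that meets $f(V(\mathbb F))$ has positive limiting mass. This proves Step 1.

**Step 2: every singular value of $\bar\mu$ is $0$ or $1$.** Let $U\subseteq L$ be a dense open set, defined over $\mathbf F_q$, over which the fibres of $\Pi_e$ have dimension $2e\dim V-\dim L$. Let $\kappa$ be the restriction of $(\mu_n^*\mu_n)^e$ to $U(F_n)$. Then
$$\|\kappa-(\mu_n^*\mu_n)^e\|_1=o(1).$$
Also $\kappa=O(1/|K|)$ pointwise, so its Hilbert–Schmidt norm on $\ell^2(K)$ is $O(1)$.

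Fix $k\ge3$. By (5),
$$\big|\operatorname{tr}\big(\kappa^k(1-\mu_N)\big)\big|\le\|\kappa(1-\mu_N)\|^{k-2}\|\kappa\|_{\mathrm{HS}}^2=o(1).$$
The range of the central projection $\mu_N$ is $\ell^2(Q)$. Therefore
$$\lim\operatorname{tr}\kappa^k=\sum_s s^{2ek},$$
where $s$ runs over the singular values of $\bar\mu$.

On the other hand,
$$\operatorname{tr}\kappa^k=|K|\,\kappa^k(1)=\frac{|L(F_n)|\,|Z_k(F_n)|}{|V(F_n)|^{2ek}},$$
where $Z_k$ is the variety of tuples $(z_1,\dots,z_k)\in\Pi_e^{-1}(U)^k$ with $\Pi_e(z_1)\cdots\Pi_e(z_k)=1$. By the choice of $U$,
$$\dim Z_k\le(k-1)\dim L+k(2e\dim V-\dim L)=2ek\dim V-\dim L.$$
Both $L$ and $V$ are geometrically irreducible. By the Lang–Weil estimate, $\operatorname{tr}\kappa^k$ is therefore within $o(1)$ of the number of geometric components of $Z_k$ of dimension $2ek\dim V-\dim L$ that are defined over $F_n$.

So $\sum_s s^{2ek}$ is an integer for every $k\ge3$. The singular values in $(0,1)$ thus contribute an integer for each such $k$, and this contribution tends to $0$ as $k\to\infty$. Hence there are no singular values in $(0,1)$.

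**Conclusion.** By (4) and Step 1, the singular value $1$ has the same multiplicity for $\bar\mu_n$ as for $\bar\mu$. By Step 2 and continuity, all other singular values of $\bar\mu_n$ are $o(1)$. Together with (5), this gives $s_n=o(1)$, a contradiction. ∎

## References

- [CDM] Z. Chatzidakis, L. van den Dries, A. Macintyre, *Definable sets over finite fields*, J. reine angew. Math. 427 (1992), 107–135.
- [CL] A. Chevalier, E. Levi, *An algebraic hypergraph regularity lemma*, arXiv:2204.01158.
- [De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980), 137–252.
- [Go] W. T. Gowers, *Quasirandom groups*, Combin. Probab. Comput. 17 (2008), 363–387.
- [HP] E. Hrushovski, A. Pillay, *Groups definable in local fields and pseudo-finite fields*, Israel J. Math. 85 (1994), 203–262.
- [Ka] N. Katz, *Sums of Betti numbers in arbitrary characteristic*, Finite Fields Appl. 7 (2001), 29–44.
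- [Ki] C. Kiefe, *Sets definable over finite fields: their zeta-functions*, Trans. Amer. Math. Soc. 223 (1976), 45–59.
- [Ko] E. Kowalski, *Exponential sums over definable subsets of finite fields*, Israel J. Math. 160 (2007), 219–251.
- [PS] A. Pillay, A. Stonestrom, *An arithmetic algebraic regularity lemma*, arXiv:2412.11206.
- [PSta] A. Pillay, S. Starchenko, *Remarks on Tao's algebraic regularity lemma*, arXiv:1310.7538.
- [T1] T. Tao, *Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets*, Contrib. Discrete Math. 10 (2015), 22–98.
- [T2] T. Tao, *A spectral theory proof of the algebraic regularity lemma*, blog post, 2013.
- [WY] E. Walsberg, J. Ye, *Éz fields*, J. Algebra 614 (2023).
- [WZ] D. Wan, D. Zhang, *Betti number bounds for varieties and exponential sums*, arXiv:2501.12623.
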